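\documentclass[a4paper,UKenglish,numberwithinsect,cleveref,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\alg}{\mathcal{A}}

\title{A Short Proof for Approximating Independent Set Parameterized by Treewidth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Approximating Independent Set Parameterized by Treewidth}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Approximation algorithms analysis}
\keywords{Maximum Independent Set, treewidth, approximation algorithms}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Chalermsook, Fomin, Hamm, Korhonen, Nederlof, and Orgo (2023): a polynomial-time $(n/f(n))$-approximation for Maximum Independent Set on $n$-vertex graphs gives a polynomial-time $O(\tw\cdot\log f(\tw)/f(\tw))$-approximation on graphs supplied with a tree decomposition of width $\tw$.
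Our algorithm repeatedly removes a set that contains at least half of the remaining vertices and induces components of size at most $2\tw+2$.
It runs the given approximation on these components and returns the solution of the best round.
With one further lemma, the same argument achieves the ratio $O(\tw\cdot(\log\log\tw)^2/\log^3\tw)$, which saves a factor of $\log\log\tw$ over their bound.
\end{abstract}

\section{Introduction}

In the Maximum Independent Set problem we are given a graph on $n$ vertices and look for as many vertices as possible with no edge between them.
Only weak approximation guarantees are available.
H{\aa}stad~\cite{Hastad} ruled out the ratio $n^{1-\epsilon}$ for every $\epsilon>0$, unless $NP=ZPP$.
On the algorithmic side, Feige~\cite{Feige} achieved the ratio $O(n(\log\log n)^2/\log^3 n)$ in polynomial time.

More can be done when the graph comes with a tree decomposition of width $\tw$.
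The minimum-degree greedy algorithm then has ratio $\tw+1$, and Czumaj, Halld\'orsson, Lingas, and Nilsson~\cite{Czumaj} obtained the ratio $O(\tw/\log n)$ for $\tw\ge\log n$.
Chalermsook, Fomin, Hamm, Korhonen, Nederlof, and Orgo~\cite{CFHKNO} proved that every guarantee in terms of $n$ carries over to $\tw$ with a small loss.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{restatable}[Chalermsook et al.~\cite{CFHKNO}]{theorem}{mainthm}
\label{thm:main}
Suppose that Maximum Independent Set can be approximated in polynomial time within $n/f(n)$ on $n$-vertex graphs, where $f$ meets the regularity conditions of \Cref{sec:prelim}.
Then, on graphs supplied with a tree decomposition of width $\tw$, it can be approximated in polynomial time within $O\left(\frac{\tw\cdot\log f(\tw)}{f(\tw)}\right)$.
\end{restatable}

Applied to Feige's algorithm, \Cref{thm:main} gives the ratio $O(\tw\cdot(\log\log\tw)^3/\log^3\tw)$ stated in~\cite{CFHKNO}.
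As a by-product of the new proof, we show that in this case the loss can be avoided, so that Feige's bound holds with $\tw$ in place of $n$.

\begin{theorem}
\label{thm:feige}
On graphs supplied with a tree decomposition of width $\tw$, Maximum Independent Set can be approximated in polynomial time within $O\left(\frac{\tw\cdot(\log\log\tw)^2}{\log^3\tw}\right)$.
\end{theorem}

\paragraph*{Techniques}
We keep the overall plan of~\cite{CFHKNO}, which is to cover all but a negligible part of the graph by $O(\log f(\tw))$ sets that induce components of size $O(\tw)$.
In~\cite{CFHKNO} this takes several stages.
After treating the cases where the greedy algorithm succeeds or a nice tree decomposition has many leaves, the proof cuts the decomposition into trees with few leaves.
Vertices in branching bags are then handled with the depth reduction of Bodlaender and Hagerup~\cite{BH}.
The other vertices go to a separate algorithm for pathwidth, which classifies them by how many bags they occupy and splits each class again.

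We replace all of these stages by one step, repeated.
Cutting the decomposition from the bottom up leaves components of size at most $2\tw+2$ and deletes at most half of the vertices.
Half of the graph is too much to discard, but it is again a graph with a decomposition of width at most $\tw$, so we apply the same step to it.
After about $\log f(\tw)$ rounds only $n/f(\tw)$ vertices remain.
These are negligible, because the first round has $\Omega(n/\tw)$ components and each of them contributes a vertex to its solution.

The cutting step (\Cref{lem:cut}) is known, and we include its few lines of proof.
Bounds of this kind were given by Dvo\v{r}\'ak and Wood~\cite{DW} and sharpened by Knauer and Ueckerdt~\cite{KU}.
The argument we use is the standard one, see Wood~\cite[Section~2]{Wood}, and a version that counts leaves instead of vertices is one of the stages in~\cite{CFHKNO}.
Approximating independent sets by breaking a graph into small components goes back to Lipton and Tarjan~\cite{LT}.
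Our contribution to \Cref{thm:main} is the observation that iterating the cut on the deleted vertices is all that is needed.

\paragraph*{Organization}
\Cref{sec:prelim} contains the definitions and two immediate consequences of them.
We prove \Cref{thm:main} in \Cref{sec:tw}.
\Cref{sec:feige} is needed only for \Cref{thm:feige}, and \Cref{sec:conc} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Basic notation}
We write $\alpha(G)$ for the largest size of an independent set in $G$.
Logarithms have base $2$ unless another base is shown.
A set $W\subseteq V(G)$ is \textbf{$m$-clustered} if every connected component of $G[W]$ has at most $m$ vertices.

\paragraph*{Tree decompositions}
A tree decomposition of $G$ assigns a bag $B_t\subseteq V(G)$ to each node $t$ of a tree, so that adjacent vertices share a bag and the nodes whose bags contain any fixed vertex form a nonempty subtree.
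Its \textbf{width} is the largest bag size minus one.
Intersecting all bags with a set $W$ gives a tree decomposition of $G[W]$, and we always equip induced subgraphs with this decomposition.
We root the tree arbitrarily and let $D_t$ be the union of the bags of $t$ and its descendants.

\begin{observation}
\label{obs:sep}
Every component of $G[D_t\setminus B_t]$, together with all its neighbors in $G$, is contained in $D_c$ for some child $c$ of $t$.
\end{observation}
\begin{proof}
The bags containing a vertex $v\in D_t\setminus B_t$ form a subtree that avoids $t$, so they all lie in the subtree of one child $c(v)$ of $t$.
A neighbor $u$ of $v$ shares a bag with $v$.
Hence $u\in D_{c(v)}$, and $c(u)=c(v)$ if $u\notin B_t$.
\end{proof}

\paragraph*{Maximum independent set approximation}
Throughout, $\alg$ is a polynomial-time algorithm that finds, in every graph $G$ with $n\ge1$ vertices, an independent set of size at least $\alpha(G)f(n)/n$.
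We allow $f$ to take any real values in $[1,\infty)$.
Our regularity conditions, both of which are assumed in~\cite{CFHKNO}, are that $n/f(n)$ is non-decreasing and that $f(4n)=\Omega(f(n))$.
Graphs of width $0$ have no edges, so we assume $\tw\ge1$.
As usual, logarithms inside $O(\cdot)$ are read as being at least $1$.

For $W\subseteq V(G)$, let $\alg(W)$ be the independent set obtained by running $\alg$ on each component of $G[W]$ and taking the union of the outputs.

\begin{observation}
\label{obs:alg}
If $W$ is $m$-clustered, then $\alpha(G[W])\le\frac{m}{f(m)}\,|\alg(W)|$ and $|W|\le m\,|\alg(W)|$.
\end{observation}
\begin{proof}
On each component, $\alg$ has ratio at most $m/f(m)$, and in particular it returns at least one vertex.
Sum over the components.
\end{proof}

\section{Approximation parameterized by treewidth}
\label{sec:tw}

From now on, $k=\tw+1$.
For \Cref{thm:main} we need the following lemma only with $s=2$.

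\begin{lemma}
\label{lem:cut}
Let $s\ge2$ be an integer, and let $G$ be an $n$-vertex graph given with a tree decomposition whose bags have size at most $k$.
In polynomial time we can find an $sk$-clustered set that misses at most $n/s$ vertices of $G$.
\end{lemma}
\begin{proof}
If $n\le sk$, return $V(G)$.
Otherwise, let $t$ be a deepest node with $|D_t|>sk$.
Recurse on $G-D_t$, and return the resulting set together with $D_t\setminus B_t$.

Every child $c$ of $t$ has $|D_c|\le sk$.
By \Cref{obs:sep}, the set $D_t\setminus B_t$ is therefore $sk$-clustered and has no neighbor in $G-D_t$.
By induction, the returned set is $sk$-clustered.
It misses $|B_t|\le k<|D_t|/s$ vertices of $D_t$ and at most $(n-|D_t|)/s$ other vertices.
\end{proof}

We can now prove the main theorem, which we recall.

\mainthm*

\begin{proof}
Partition the vertices of the input graph $G$ into $2k$-clustered sets $V_1,V_2,\ldots$, where $V_i$ is obtained by applying \Cref{lem:cut} with $s=2$ to $G-(V_1\cup\dots\cup V_{i-1})$.
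Return the largest of the sets $\alg(V_i)$, and call it $S$.
Each round removes at least half of the remaining vertices, so this takes polynomial time.

For the analysis, let $r=2k/f(2k)$ and $h=1+\lceil\log f(2k)\rceil$, and let $R$ be the set of vertices that remain after $h$ rounds (we set $V_i=\emptyset$ once the graph is exhausted).
\Cref{obs:alg} gives $\alpha(G[V_i])\le r|S|$ for every $i$, and also $n/2\le|V_1|\le 2k|S|$.
Hence
\[
|R|\le\frac{n}{2^h}\le\frac{n/2}{f(2k)}\le r|S|,
\qquad\text{and so}\qquad
\alpha(G)\le\sum_{i=1}^{h}\alpha(G[V_i])+|R|\le(h+1)\,r\,|S|.
\]
As $\tw\le2k\le4\tw$, the conditions on $f$ give $r\le4\tw/f(4\tw)=O(\tw/f(\tw))$ and $f(2k)\le4f(\tw)$.
Thus $(h+1)\,r=O(\tw\cdot\log f(\tw)/f(\tw))$.
\end{proof}

\section{Approximation matching Feige's ratio}
\label{sec:feige}

The factor $\log f(\tw)$ above is the number of rounds in the analysis.
If $f$ is polylogarithmic, then taking $s=\Theta(\log k)$ in \Cref{lem:cut} makes this number constant.
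The components now have up to $sk$ vertices, so we split them further before calling $\alg$.
The first step of the next proof is a variant of Wood's construction of tree decompositions with few bags~\cite{Wood}.

\begin{lemma}
\label{lem:split}
Let $s,q$ be positive integers with $k\le q^2$ and $2^s\le q$, and let $G$ be given with a tree decomposition whose bags have size at most $k$.
In polynomial time we can partition any $sk$-clustered set $W$ into $6q$ (possibly empty) $q$-clustered sets.
\end{lemma}
\begin{proof}
It suffices to color each component $H$ of $G[W]$ with $6q$ colors so that every color class is $q$-clustered.
By duplicating bags, we may assume that every node has at most two children.

Let $H_1=H$.
While $H_j$ has more than $2k$ vertices, take a deepest node $t$ with $|D_t|>2k$ in the decomposition of $H_j$, and set
\[
X_j=D_t,\qquad U_j=D_t\setminus B_t,\qquad H_{j+1}=H_j-U_j.
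\]
For the last graph $H_p$, set $X_p=U_p=V(H_p)$.
The sets $U_1,\ldots,U_p$ partition $V(H)$.
All but the last have more than $k$ vertices and $|V(H)|\le sk$, so $p\le s$.
We have $|X_j|\le k+2\cdot2k=5k$, and by \Cref{obs:sep}, $X_j$ contains $U_j$ and all its neighbors in $H_j$.

Define the \textbf{type} of a vertex $v$ of $H$ as the set $\{j: v\in X_j\}$.
Its largest element is the index $j$ with $v\in U_j$.
Divide the vertices of each type into groups of size $q$ and at most one smaller group.
Then every group lies in a single $U_j$.
Moreover, every $X_j$ is a union of groups, and since there are at most $2^s$ types, it consists of at most $5k/q+2^s\le6q$ groups.

Color the groups greedily so that groups joined by an edge get different colors, starting with the groups in $U_p$, then those in $U_{p-1}$, and so on.
Consider the moment when we reach a group $Z\subseteq U_j$.
A colored group adjacent to $Z$ lies in $H_j$, so it meets $X_j$ and is therefore contained in $X_j$.
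As $Z\subseteq X_j$ too, there are fewer than $6q$ such groups, and one of the $6q$ colors is free for $Z$.
In the end, every monochromatic component lies within one group.
\end{proof}

\begin{proof}[Proof of \Cref{thm:feige}]
Let $\alg$ be Feige's algorithm~\cite{Feige}, for which we can take $f(n)=\Theta(\log^3n/(\log\log n)^2)$.
We may assume $k\ge16$, since otherwise \Cref{thm:main} gives a constant ratio.
Let $q=\lceil\sqrt{k}\,\rceil$ and $s=\lfloor\log q\rfloor\ge2$.
Construct $V_1,V_2,\ldots$ as in the proof of \Cref{thm:main}, but with this value of $s$.
Split each $V_i$ into $6q$ parts by \Cref{lem:split}, and return the largest set $S$ among the sets $\alg(P)$, where $P$ ranges over all parts.

Let $r=6q^2/f(q)$ and $h=1+\lceil\log_s f(q)\rceil$.
Summing \Cref{obs:alg} over the parts of $V_i$ gives $\alpha(G[V_i])\le r|S|$ for every $i$, and also $n/2\le|V_1|\le6q^2|S|$.
The number of vertices that remain after $h$ rounds is at most $n/s^h\le(n/2)/f(q)\le r|S|$.
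As before, $\alpha(G)\le(h+1)\,r\,|S|$.
Finally, $f(q)=O(s^3)$ implies $h=O(1)$, and $r=O(k(\log\log k)^2/\log^3k)$.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conc}

We have derived the theorem of Chalermsook et al.\ by iterating a single standard separator argument, and we have removed its logarithmic loss in the case of Feige's algorithm.
Can the loss be removed for every $f$?
The argument of \Cref{sec:feige} does not settle this, because it uses that $f$ is polylogarithmic and that $f(\lceil\sqrt{k}\,\rceil)=\Omega(f(k))$.

The extension to weighted problems, raised in~\cite{CFHKNO}, is also not covered by our proof.
\Cref{lem:cut} bounds the number of deleted vertices but says nothing about their weight.

\end{document}
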